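\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sh{\hat s}
\def\mk{\hat m_{K^*}}
\def\cC{{\cal C}}
\def\drms{\delta_{\rm rms}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\begin{document}

\begin{center}
{\LARGE\bf Sum Rules for the Forward-Backward Asymmetry in
$B\to K^*\ell^+\ell^-$ Across the Charmonium Resonances}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}
\noindent
Using the linearity of the unnormalized forward-backward (FB) asymmetry in the
long-distance amplitude, we derive finite-energy sum rules for its moments over
the whole dilepton mass spectrum in $B\to K^*\ell^+\ell^-$. They require the
charm loop only on a semicircle in the complex $q^2$-plane, and hold for
arbitrary resonances, rescattering phases and anomalous thresholds. We show that
the differences between measured and calculated moments are bounded by the
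weighted r.m.s.\ error $\drms$ of the operator product expansion on this
semicircle, and that the resulting inequality exhausts the information in the
asymmetry. For given form factors, $C_7^{\rm eff}$ and $C_{10}$, it determines
$C_9$ with an error of at most $\pi\sqrt{2/(\pi^2-8)}\,\drms=3.25\,\drms$. The
constant is optimal. Under the same premise, neither the zero of the asymmetry
nor its value in a $q^2$-bin has a bounded error. The first two moments are
calculated in closed form at leading order, and their ratio gives a relation
between $C_7^{\rm eff}$ and $C_9$ which extends the known one for the zero to
the full spectrum.

\section{Introduction}

The decay $B\to K^*\ell^+\ell^-$ is a loop-induced process in the standard
model (SM), and its FB-asymmetry \cite{amm} is sensitive to the relative signs
and sizes of the coefficients $C_7^{\rm eff}$, $C_9$ and $C_{10}$ of the
effective theory. Burdman noticed that the position $s_0$ of its zero changes
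little from one form factor model to another \cite{burdman}. Ali, Ball, Handoko
and Hiller explained this by the large-energy symmetry relations and proposed
$s_0$ as a precision test of the SM \cite{abhh}. Their relation reads, up to a
small kinematic factor,
\be
\Re C_9^{\rm eff}(s_0)=-\frac{2m_bm_B}{s_0}\,C_7^{\rm eff}\;.
\label{zero}
\ee
Its next-to-leading order (NLO) corrections are known \cite{bfs}.

The left-hand side of Eq.~(\ref{zero}) contains the matrix elements of the
four-quark operators at a real, timelike value of $s=q^2$. In \cite{abhh} they
were estimated by comparing two resonance models \cite{amm,ks}. They have since
become the main obstacle to interpreting the data. A recent LHCb analysis finds
$C_9$ more than $4\sigma$ away from its SM value \cite{lhcb26}, while an
analysis with a resonance-saturated dispersion relation finds at most $2\sigma$
\cite{bit}; see also \cite{ciuchini,acs}.

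Three methods are in use. At low $s$, a light-cone expansion is combined with a
dispersion relation or a conformal expansion \cite{kmpw,bcvv,gvv}. This does not
extend above the open-charm threshold, and anomalous cuts complicate it
\cite{mhk}. At high $s$, a local operator product expansion (OPE) is available
\cite{gp,bbf}. It is applied on the cut, and the violation of quark-hadron
duality is estimated in a model. Finally, the entire spectrum can be fitted with
a sum over resonances and continua \cite{lz,lhcb24,bit}. Each method needs
either the OPE at physical values of $s$ or an ansatz for the hadronic function
there.

The purpose of this paper is twofold. First, we construct a test based on the
FB-asymmetry which needs neither. Second, we determine the best error which such
a test can have. The starting point is that the charm loop couples to the lepton
vector current only. The unnormalized asymmetry is a vector--axial interference,
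and is therefore the real part of an analytic function at every $s$, including
the $J/\psi$ and $\psi(2S)$ peaks. Its moments can be moved into the complex
plane.

Several ingredients are borrowed. Finite-energy sum rules with weights vanishing
at the ends of the contour are familiar from $e^+e^-$ annihilation and $\tau$
decays \cite{fesr}. That global duality holds for terms linear in a charm
correlator, and fails for its squared modulus, was explained by Beneke, Buchalla,
Neubert and Sachrajda \cite{bbns}; see also \cite{bbf,lz}. Minimal distances
between an OPE and an analytic function with given data have been studied for
vacuum correlators by Caprini, Golterman and Peris \cite{cgp}, and our Fourier
argument is of this type. The exclusive decay amplitude differs from a vacuum
correlator in having neither a positive spectral function nor the Schwarz
reflection property. To our knowledge, the sum rules for the exclusive
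FB-asymmetry and the optimal bounds derived from them are new.

The plan is the following. Section 2 fixes the notation and section 3 discusses
analyticity. The sum rules and the bounds are derived in section 4. Section 5
evaluates the first two moments in the SM at leading order, and section 6 treats
physics beyond the SM. Section 7 summarizes the results and their limitations.

\section{Effective Hamiltonian and FB-Asymmetry}

We use the Hamiltonian
${\cal H}_{\rm eff}=-(4G_F/\sqrt2)V_{ts}^*V_{tb}\sum_iC_i{\cal O}_i$
and the form factors $V,A_1,T_1,T_2$ in the conventions of \cite{abhh}. A hat
denotes normalization by $m_B$. We work at lowest order in the electromagnetic
coupling and treat the $K^*$ as narrow, so that the local form factors are real
in the physical region
\be
s_1\equiv4m_\ell^2\le s\le s_2\equiv(m_B-m_{K^*})^2\;.
\ee
The Wilson coefficients are taken real until section 6.

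The amplitude has the form
${\cal T}^1_\mu\,\bar\ell\gamma^\mu\ell+{\cal T}^2_\mu\,\bar\ell\gamma^\mu\gamma_5\ell$.
Only the coefficients of
$\epsilon_{\mu\rho\alpha\beta}\epsilon^{*\rho}\hat p_B^\alpha\hat p_{K^*}^\beta$
and $-i\epsilon^*_\mu$ enter the asymmetry. They are called $A,B$ in
${\cal T}^1$ and $E,F$ in ${\cal T}^2$:
\begin{align}
A&=\frac{2\,(C_9V+h_\perp)}{1+\mk}+\frac{4\hat m_b}{\sh}C_7^{\rm eff}T_1\;,&
E&=\frac{2\,C_{10}V}{1+\mk}\;,\nonumber\\
B&=(1+\mk)\Big[C_9A_1+h_\parallel+\frac{2\hat m_b}{\sh}(1-\mk)C_7^{\rm eff}T_2\Big]\;,&
F&=(1+\mk)C_{10}A_1\;.
\end{align}
The complex functions $h_\perp(s)$ and $h_\parallel(s)$ contain all remaining
matrix elements of the four-quark and chromomagnetic operators, including their
photon poles. We do not assume that they factorize. They do not appear in $E$ and
$F$, because they reach the leptons through a photon.

The difference of the forward and backward rates is \cite{abhh}
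\be
\frac{d{\cal A}_{\rm FB}}{d\sh}=\frac{G_F^2\alpha^2m_B^5}{2^{10}\pi^5}
|V_{ts}^*V_{tb}|^2\,(\sh-\sh_1)\,\lambda\;\Re\big(BE^*+AF^*\big)\;,
\label{afb}
\ee
with $\lambda=(\sh_2-\sh)(\sh_+-\sh)$ and $s_+=(m_B+m_{K^*})^2$. This is a
kinematic formula, valid for any complex $A$ and $B$. Inserting the expressions
above gives
\be
\frac{d{\cal A}_{\rm FB}}{d\sh}=\frac{G_F^2\alpha^2m_B^5}{2^{8}\pi^5}
|V_{ts}^*V_{tb}|^2\,C_{10}\,(\sh-\sh_1)\,\lambda\,VA_1\;u\;,
\qquad u\equiv\Re\cC\;,
\label{defu}
\ee
where
\begin{align}
\cC(s)&=C_9+Y(s)+\frac{2m_bm_B}{s}\,C_7^{\rm eff}\rho(s)\;,\label{defC}\\
Y&=\frac12\Big(\frac{h_\perp}{V}+\frac{h_\parallel}{A_1}\Big)\;,\qquad
\rho=\frac12\Big[(1+\mk)\frac{T_1}{V}+(1-\mk)\frac{T_2}{A_1}\Big]\;.\nonumber
\end{align}
Given $C_{10}$, the CKM factor and $VA_1$, the function $u$ is measurable.
Eq.~(\ref{zero}) is the statement $u(s_0)=0$ with $\rho=1$. Note that
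Eq.~(\ref{defu}) has no term quadratic in $Y$, in contrast to the decay rate.

\section{Analyticity of the Decay Amplitude}

The functions $h_{\perp,\parallel}$ are complex even below the charm threshold,
since the $B$-meson can decay into the intermediate states. They also have
anomalous thresholds. The usual dispersion relation is therefore not available
without further terms \cite{mhk}. We need less, namely analyticity in the upper
half-plane.

This property follows order by order from the parametric representation of
Feynman graphs \cite{nakanishi}. The weak vertex carries no momentum, so that
every graph has three external momenta $q$, $p_B$ and $p_{K^*}$. After the loop
integrations, the coefficient of any Lorentz structure is a sum of terms
\be
\int_0^\infty\prod_jd\alpha_j\;{\cal P}\,
\exp\Big\{\frac{i}{U}\big(a\,q^2+b\,p_B^2+c\,p_{K^*}^2\big)
-i\sum_j\alpha_j(m_j^2-i0)\Big\}\;.
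\ee
Here ${\cal P}$ is polynomial in the invariants, and $U>0$ is the first Symanzik
polynomial. The bracket is a sum over the spanning two-forests of the graph. Each
contributes a product of $\alpha_j$'s times the square of the external momentum
entering one of its two trees. With three external legs this momentum is zero or,
up to a sign, one of $q$, $p_B$, $p_{K^*}$. Hence $a,b,c\ge0$.

Apart from polynomials, the dependence on $q^2$ is thus a superposition of
exponentials $e^{i\sigma q^2}$ with $\sigma=a/U\ge0$. Such a one-sided Fourier
integral is analytic for $\Im q^2>0$, and the physical amplitude is its boundary
value. The argument does not involve the values of $p_B^2$, $p_{K^*}^2$ or the
internal masses. It applies to quark and to hadron graphs, to counterterm graphs,
and to the local form factors. In agreement with it, the anomalous branch points
found in \cite{mhk,hkm} lie on or below the real axis.

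We introduce
\be
x=\frac{2s-s_1-s_2}{s_2-s_1}\;,
\ee
which maps the physical region onto $[-1,1]$. Our premises are the following.
\begin{itemize}
\item The analyticity just shown for every graph holds for the full amplitude. No
assumption is made about the lower half-plane.
\item $(1-x^2)\,\cC$ is continuous on the closed half-disc $|x|\le1$,
$\Im x\ge0$. Isolated logarithmic singularities on the diameter are harmless, and
the resonances may be arbitrarily narrow.
\item $V$ and $A_1$ do not vanish in the half-disc.\footnote{This is only a
convenience. Otherwise one divides Eq.~(\ref{afb}) by any zero-free analytic
function which is real on the diameter, instead of $VA_1$. Sections 4.1 and 4.2
are unchanged.}
\end{itemize}

Theory enters on the semicircle $x=e^{i\theta}$, $0<\theta<\pi$. There we write
\be
\cC=\cC^{\rm OPE}+\delta\;,
\ee
where $\cC^{\rm OPE}$ is the calculated approximation and $\delta$ is, by
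definition, all that it misses. The leading term of the OPE is a product of local
form factors and coefficient functions, which are known for complex $s$ through
two loops \cite{agv}. For light leptons the semicircle has radius
$9.61\,$GeV$^2$. It happens to be centered almost exactly on
$m_{J/\psi}^2=9.59\,$GeV$^2$.

\section{Sum Rules for the FB-Asymmetry}

\subsection{Moments}

Let $P(x)=(1-x^2)^p$ with an integer $p\ge1$, and define
\be
M_k=\int_{-1}^1dx\;x^kP(x)\,u(x)\;,\qquad k=0,1,2,\dots
\ee
The factor $1-x^2$ is proportional to $(\sh-\sh_1)(\sh_2-\sh)$, which is already
present in Eq.~(\ref{defu}). Hence $M_k$ is an integral of the measured asymmetry
with a bounded weight, proportional to
\be
x^k(1-x^2)^{p-1}\,w(s)\;,\qquad w(s)=\frac{1}{(s_+-s)\,V(s)A_1(s)}\;.
\label{defw}
\ee
Since $x^kP$ is real on the diameter, $M_k$ is the real part of the integral of
the analytic function $x^kP\,\cC$. Cauchy's theorem for the half-disc gives the
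sum rules
\be
M_k=-\Re\int_0^\pi d\theta\;e^{i(k+1)\theta}\;iP\,\cC\,\Big|_{x=e^{i\theta}}\;.
\label{sumrule}
\ee
They are exact. We define $M_k^{\rm OPE}$ by the right-hand side with
$\cC\to\cC^{\rm OPE}$. The threshold singularities of the OPE on the real axis
then play no role. The residuals are
\be
R_k\equiv M_k-M_k^{\rm OPE}=-\Re\int_0^\pi d\theta\;e^{i(k+1)\theta}f(\theta)\;,
\qquad f\equiv iP\,\delta\;.
\label{resid}
\ee

\subsection{A necessary and sufficient condition}

We measure the error of the OPE by
\be
\drms^2=\frac{1}{\pi N_P}\int_0^\pi d\theta\,|P|^2|\delta|^2\;,\qquad
N_P=\frac1\pi\int_0^\pi d\theta\,|P|^2\;.
\ee
For $p=1$ one has $|P|=2\sin\theta$ and $N_P=2$. The weight vanishes where the
contour meets the real axis, and 94\% of it lies at $\Im s>4.8\,$GeV$^2$.

We extend $f$ to $-\pi<\theta<0$ by $f(-\theta)=f(\theta)^*$. This is a
definition and not a property of the amplitude. The Fourier coefficients of the
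extended function are real,
\be
f_n=\frac1\pi\,\Re\int_0^\pi d\theta\;e^{-in\theta}f(\theta)\;,
\ee
and Parseval's identity gives $\sum_{n=-\infty}^\infty f_n^2=N_P\drms^2$.
Comparison with Eq.~(\ref{resid}) shows that $R_k=-\pi f_{-k-1}$. The data thus
fix precisely the negative-frequency part of the error, and
\be
\sum_{k\ge0}R_k^2+\pi^2\sum_{n\ge0}f_n^2=\pi^2N_P\,\drms^2\;.
\label{parseval}
\ee
Dropping the second sum, we arrive at our main result:
\be
\boxed{\;\sum_{k=0}^\infty\big(M_k-M_k^{\rm OPE}\big)^2\le\pi^2N_P\,\drms^2\;}
\label{main}
\ee
It remains valid if only finitely many moments are kept.

We now show that nothing more can be deduced from the asymmetry and a bound on
$\drms$. Let $Q(x)$ be a polynomial with real coefficients, and replace
\be
h_\perp\to h_\perp+iQV\;,\qquad h_\parallel\to h_\parallel+iQA_1\;.
\label{gauge}
\ee
This sends $\cC\to\cC+iQ$. It respects the premises of section 3 and leaves
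$u$ unchanged at every physical point. On the semicircle it sends $f\to f-PQ$,
which changes only the $f_n$ with $n\ge0$.

The polynomials $PQ$ are dense among the real power series with square-summable
coefficients. To see this, let a square-summable sequence $(c_n)_{n\ge0}$ be
orthogonal to the coefficients of $x^jP$ for all $j\ge0$. Then the $p$-th
differences of the subsequences $c_{2n}$ and $c_{2n+1}$ vanish. Both are
therefore polynomials in $n$, and square-summability forces them to be zero.

It follows that $Q$ can be chosen to make the second sum in
Eq.~(\ref{parseval}) arbitrarily small. Hence, for any trial values of the Wilson
coefficients, the infimum of $\pi^2N_P\drms^2$ over all amplitudes which
reproduce the asymmetry is equal to the left-hand side of Eq.~(\ref{main}).

\subsection{Determination of $C_9$}

We keep the other parameters fixed. The coefficient $C_9$ enters
$M_k^{\rm OPE}$ as $C_9m_k$, with $m_k=\int_{-1}^1x^kP\,dx$. Let $\hat C_9$ be
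the value for which $\sum_km_kR_k=0$. This condition is a single sum rule with
the weight $P\omega$, where
\be
\omega(x)=\sum_km_kx^k=\int_{-1}^1\frac{P(y)\,dy}{1-xy}\;.
\ee
Completing the square gives
\be
\sum_kR_k^2(C_9)=\pi^2N_P\,\delta_{\min}^2+(C_9-\hat C_9)^2\sum_km_k^2\;,
\ee
where $\pi^2N_P\delta^2_{\min}\equiv\sum_kR_k^2(\hat C_9)$ is fixed by the data.
Eq.~(\ref{main}) becomes
\be
|C_9-\hat C_9|\le K\sqrt{\drms^2-\delta_{\min}^2}\le K\drms\;,\qquad
K=\pi\sqrt{\frac{N_P}{\sum_km_k^2}}\;.
\label{c9bound}
\ee
By section 4.2, every interior point of the first interval is realized by an
amplitude with the same asymmetry and no larger error. No analysis of the
asymmetry can therefore give a shorter interval under this premise.

For $p=1$, the $m_k$ vanish for odd $k$, and for even $k$
\be
m_k=\frac{4}{(k+1)(k+3)}=\frac2{k+1}-\frac2{k+3}\;.
\ee
The sums of $1/(k+1)^2$ and of $1/[(k+1)(k+3)]$ over even $k$ are $\pi^2/8$ and
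$1/2$. Hence $\sum m_k^2=4(\pi^2/8+\pi^2/8-1-1)=\pi^2-8$, and
\be
K=\pi\sqrt{\frac{2}{\pi^2-8}}=3.25\;,\qquad
\omega(x)=\frac2{x^2}\Big[1-\frac{1-x^2}{2x}\ln\frac{1+x}{1-x}\Big]\;.
\ee
The lowest moment alone is almost optimal. Keeping only $k=0$ in
Eq.~(\ref{main}) gives the constant $3\pi\sqrt2/4=3.33$.

Larger $p$ suppress the ends of the contour further, at the price of a larger
$K$. For $p=2$ and even $k$ one has $m_k=2/(k+1)-4/(k+3)+2/(k+5)$, and the same
summation gives the second line of Table \ref{tabK}.

\subsection{Comparison with the zero and with binned asymmetries}

Consider a contribution
\be
\delta(x)=\frac{r}{x_0-x-i\gamma}\;,\qquad-1<x_0<1\;,\quad\gamma>0\;.
\label{pole}
\ee
On the semicircle $|\delta|\sin\theta\le|r|$. For $p=1$ this gives
$\drms\le\sqrt2\,|r|$, whatever the position and the width. On the diameter, for
real $r$,
\be
\Re\delta(x_0\mp\gamma)=\pm\frac{r}{2\gamma}\;,\qquad
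\int_{x_0}^{x_1}dx\,\Re\delta=-\frac r2\ln\Big[1+\frac{(x_1-x_0)^2}{\gamma^2}\Big]\;.
\ee
Both diverge as $\gamma\to0$. With $\drms$ as small as one likes, $u$ can thus
have a zero at any place, and any bin with an edge inside the physical region can
be shifted by any amount.

We do not suggest that there is such a resonance near $s_0$. The example shows
that the zero and the binned asymmetries need information on the long-distance
amplitude at physical $s$, while Eq.~(\ref{main}) does not.

\subsection{The narrow resonances}

For a narrow state of the form (\ref{pole}) at $x_0=x_V$, with complex $r$, the
contribution to $M_k$ is
\be
\Re r\;\,{\rm P.V.}\!\int_{-1}^1\frac{x^kP\,dx}{x_V-x}-\pi\,\Im r\;x_V^kP(x_V)\;.
\ee
The first term is measured on the two sides of the peak. The second is the
asymmetry under the peak, and must be included. It can be measured directly,
though with poor statistical precision, or calculated from a measured residue.

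Alternatively it can be removed. We multiply $P$ by
$b(x)=(x-x_V)/(1-x_Vx)$, which is real on the diameter and has unit modulus on
the semicircle. The definition of $\drms$ and the derivation of
Eq.~(\ref{main}) are unchanged. The product $Pu$ is now bounded near the peak
uniformly in $\gamma$. The converse statement holds with $Q\to Q/b$ in
Eq.~(\ref{gauge}), which leaves $\Im r$ free.

To find the new constant, note that $\sum m_k^2$ is the squared norm of the
functional $h\mapsto\int Ph\,dx$ on the square-summable real power series $h$.
Multiplication by $b$ maps this space isometrically onto the subspace
$h(x_V)=0$. The orthogonal complement of this subspace is spanned by
$1/(1-x_Vx)$, which has squared norm $1/(1-x_V^2)$. Hence
\be
\sum_km_k^2\;\longrightarrow\;\sum_km_k^2-(1-x_V^2)\,\omega(x_V)^2\;.
\ee
We apply this first at $x_{J/\psi}\simeq0$, where $\omega=4/3$, and then at
$x_{\psi(2S)}=0.414$, where the new $\omega$ is $0.1193$. Table \ref{tabK} shows
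that discarding the $J/\psi$ residue is costly.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$P(x)$ & $N_P$ & $\sum m_k^2$ & $K$\\ \hline
$1-x^2$ & 2 & $\pi^2-8$ & 3.25\\
$(1-x^2)^2$ & 6 & $3\pi^2-256/9$ & 7.13\\
$x\,(1-x^2)$ & 2 & $\pi^2-88/9$ & 14.7\\
$x\,(1-x^2)\,b_{\psi(2S)}(x)$ & 2 & 0.0800 & 15.7\\ \hline
\end{tabular}
\end{center}
\caption{\it Optimal constants in Eq.~(\ref{c9bound}). The third line omits the
$J/\psi$ peak, and the fourth omits both narrow peaks.}
\label{tabK}
\end{table}

\section{Moments of the FB-Asymmetry in SM}

We evaluate the first two sum rules at leading order, for $m_\ell=0$ and $p=1$.
We write $\langle F\rangle=\frac34\int_{-1}^1(1-x^2)F\,dx$. At this order
\cite{bm}
\begin{align}
Y&=C^{(0)}g(m_c,s)-\tfrac12(4C_3+4C_4+3C_5+C_6)\,g(m_b,s)\nonumber\\
&\quad-\tfrac12(C_3+3C_4)\,g(0,s)+\tfrac29(3C_3+C_4+3C_5+C_6)\;,
\end{align}
with $C^{(0)}=3C_1+C_2+3C_3+C_4+3C_5+C_6$. The loop function is
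\begin{align}
g(m,s)&=-\frac49\Big(1+\ln\frac{m^2}{\mu^2}\Big)+G(z)\;,\qquad
z=\frac{s}{4m^2}=\sin^2\phi\;,\nonumber\\
G(z)&=\frac{20}{27}+\frac4{9z}-\frac49\Big(2+\frac1z\Big)\phi\cot\phi\;.
\end{align}
It is analytic in the upper half-plane and continuous on the real axis. Its
integrals over the semicircle can therefore be done on the diameter.

With $dz=2\sin\phi\cos\phi\,d\phi$, the only nontrivial integrals are
$\int\phi\sin^{2n}\!\phi\cos^2\!\phi\,d\phi$ for $n\le3$, which are done by
parts. From now on $z$ and $\phi$ refer to $s=s_2$, and $S=\sin\phi\cos\phi$. We
obtain
\begin{align}
\langle G\rangle&=\frac{2}{9z^3}\Big[5z^3+8z^2+3z+3(1-3z)\phi^2
-2(2z^2+z+3)\,\phi S\Big]\;,\label{G0}\\
\langle xG\rangle&=\frac1{z^4}\Big[-\frac{z^4}9-\frac{2z^3}3-\frac{7z^2}4+\frac{3z}4
+\Big(2z^2-2z+\frac34\Big)\phi^2+\Big(3z-\frac32\Big)\phi S\Big]\;.\label{G1}
\end{align}
For small $z$ these tend to $8z/45$ and $8z/225$, as required by
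$G\simeq16z/45$. For $z>1$ one sets $\phi=\pi/2+i\eta$ with $\cosh\eta=\sqrt z$,
so that
\be
\Re\phi^2=\frac{\pi^2}{4}-\eta^2\;,\qquad\Re(\phi S)=\eta\sqrt{z(z-1)}\;.
\ee
For a massless quark,
$\langle\Re g\rangle=\frac23-\frac49\ln(s_2/\mu^2)$ and
$\langle x\,\Re g\rangle=-\frac19$.

For the photon pole we use $\langle1/s\rangle=3/s_2$ and
$\langle x/s\rangle=-1/s_2$. We define the mean form factor ratios
$\rho_0=\langle\rho/s\rangle/\langle1/s\rangle$ and
$\rho_1=\langle x\rho/s\rangle/\langle x/s\rangle$, and set
$Y_k=\langle x^k\,\Re Y\rangle$. The sum rules read
\begin{align}
\langle u\rangle&=C_9+Y_0+\frac{6m_bm_B}{s_2}\,C_7^{\rm eff}\rho_0+e_0\;,\nonumber\\
\langle xu\rangle&=Y_1-\frac{2m_bm_B}{s_2}\,C_7^{\rm eff}\rho_1+e_1\;.
\label{two}
\end{align}
The errors $e_k=\frac34R_k$ obey $e_0^2+e_1^2\le(3.33\,\drms)^2$.

The ratio $\bar x=\langle xu\rangle/\langle u\rangle$ gives the centroid of the
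reweighted asymmetry,
\be
\bar s=\frac{s_2}{2}(1+\bar x)=
\frac{\int s\,w(s)\,d{\cal A}_{\rm FB}}{\int w(s)\,d{\cal A}_{\rm FB}}\;.
\ee
Like $s_0$, it is independent of $C_{10}$, of the CKM factor and of the
normalization of $VA_1$. Unlike $s_0$, it depends on the shape of $VA_1$. From
Eq.~(\ref{two}),
\be
C_9+Y_0-\frac{Y_1}{\bar x}=-\frac{2m_bm_B}{s_2}\,C_7^{\rm eff}
\Big(3\rho_0+\frac{\rho_1}{\bar x}\Big)-e_0+\frac{e_1}{\bar x}\;.
\label{centroid}
\ee
This is the counterpart of Eq.~(\ref{zero}) for the whole spectrum. Its error
term is at most $3.33\sqrt{1+\bar x^{-2}}\,\drms$, or $11.6\,\drms$ for
$\bar x=0.3$.

For illustration we take the inputs of \cite{abhh}: $C_7^{\rm eff}=-0.313$,
$C_9=4.344$, $C^{(0)}=0.362$,
$(C_3,\dots,C_6)=(0.011,-0.026,0.007,-0.031)$ and $m_c=1.4\,$GeV. The $b$-quark
mass is $4.4\,$GeV in the photon pole and $4.8\,$GeV${}=\mu$ in the loop. With
$s_2=19.22\,$GeV$^2$, Eqs.~(\ref{G0}) and (\ref{G1}) give
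$\langle\Re g(m_c,s)\rangle=1.174$ and $\langle x\,\Re g(m_c,s)\rangle=-0.0005$.
Adding the penguin terms and putting $\rho=1$, we find
\be
Y_0=0.435\;,\qquad Y_1=-0.004\;,\qquad\langle u\rangle=2.51\;,\qquad
\bar s=12.5\,{\rm GeV}^2\;.
\ee

The lowest moment is rather insensitive to the charm mass. For $m_c=1.3$, $1.4$
and $1.5\,$GeV one has $\langle\Re g\rangle=1.18$, $1.17$ and $1.14$. At
$s=4\,$GeV$^2$, near the NLO position of the zero \cite{bfs}, the corresponding
values of $g$ are $1.01$, $0.89$ and $0.79$, a spread six times larger.

These numbers are not precision predictions. The two-loop terms are sizeable
\cite{bbf} and have to be included in $\cC^{\rm OPE}$ before a comparison with
data. This changes $M_k^{\rm OPE}$ but none of the results of section 4.

\section{The Sum Rules Beyond the SM}

\subsection{Bounds on the Wilson coefficients}

For a measured asymmetry, the residuals $R_k$ are affine functions of
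$1/C_{10}$, $C_9$ and $C_7^{\rm eff}$. For given form factors and a given bound
on $\drms$, the allowed region in these three variables is therefore the
(possibly degenerate) ellipsoid defined by Eq.~(\ref{main}). Table \ref{tabNP}
shows the first two moments for a shift of $C_9$ of the size now under
discussion, and for the reversed sign of $C_7^{\rm eff}$ considered in the
supersymmetric models of \cite{abhh}. In the latter case the zero at low $s$
disappears, whereas the centroid remains defined.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
& $\langle u\rangle$ & $\langle xu\rangle$ & $\bar s$ [GeV$^2$]\\ \hline
SM & 2.51 & $0.75$ & 12.5\\
$C_9\to C_9-1$ & 1.51 & $0.75$ & 14.4\\
$C_7^{\rm eff}\to-C_7^{\rm eff}$ & 7.05 & $-0.76$ & 8.6\\ \hline
\end{tabular}
\end{center}
\caption{\it Leading-order moments for the inputs of section 5.}
\label{tabNP}
\end{table}

Complex coefficients and helicity-flipped operators do not affect the argument.
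On the physical interval, $E^*$ and $F^*$ remain constant multiples of $V$ and
$A_1$. The combination $BE^*+AF^*$ is thus still the boundary value of an
analytic function, and so is its CP-average. Eq.~(\ref{main}) applies with
$(BE^*+AF^*)/(4VA_1)$ in place of $C_{10}\,\cC$.

\subsection{Can long-distance effects imitate a shift of $C_9$?}

Suppose that the measured moments agree with the calculation for
$C_9=C_9^{\rm SM}+\Delta C_9$, while the true coefficient has its SM value. Then
$R_k=\Delta C_9\,m_k$, and Eq.~(\ref{main}) with $p=1$ requires
\be
\drms\ge\frac{1}{\pi}\sqrt{\frac{\pi^2-8}{2}}\;|\Delta C_9|=0.31\,|\Delta C_9|\;.
\label{mimic}
\ee
This holds for any set of resonances, phases and anomalous cuts. The limiting
case is
\be
\delta(x)=\Delta C_9\Big[1+\frac i\pi\Big(\ln\frac{1+x}{1-x}+\frac{2x}{1-x^2}\Big)\Big]\;.
\ee
Its real part on the diameter is $\Delta C_9$. On the semicircle
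$f=-\Delta C_9\,\omega(1/x)/(\pi x)$, which has negative frequencies only.

For comparison, the entire one-loop charm term at the top of the semicircle is
$C^{(0)}g=0.362\,(0.64+0.66\,i)$, of modulus $0.33$. A hadronic imitation of
$\Delta C_9=-1$ over the whole spectrum thus needs a failure of the OPE of about
this size on a contour which stays $9.6\,$GeV$^2$ away from the $J/\psi$.

\section{Summary and Concluding Remarks}

We have extended the test of the SM by the FB-asymmetry in
$B\to K^*\ell^+\ell^-$ from its zero to the entire dilepton spectrum. The moments
obey the exact sum rules (\ref{sumrule}), which use no resonance model, no
dispersion relation and no local duality. The inequality (\ref{main}) is the
complete constraint which the asymmetry and the accuracy of the OPE on the
semicircle impose on the Wilson coefficients. It determines $C_9$ to within
$3.25\,\drms$, with an optimal constant. Under the same premise, the zero and the
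binned asymmetries used so far have no error bound. We have also obtained the
relation (\ref{centroid}) for the centroid, and the sharp lower bound
(\ref{mimic}) on a hadronic imitation of new physics.

The result has limitations. Analyticity has been derived graph by graph and is
assumed for the full amplitude. We have not bounded $\drms$ from first
principles: it contains the higher orders and power corrections of the OPE, and
any rescattering which the OPE misses at complex $s$. The sum rules need $VA_1$
over the whole physical range, as provided by light-cone sum rules and lattice
QCD \cite{ff}, and its uncertainty is an additional error. If the OPE is trusted
equally well on the real axis near $s_0$, the zero remains the more precise test.
The gain is that this trust is no longer required, and that the resonance region
can be used without a model.

We have not determined $C_9$ from data. This calls for a measurement of the
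weighted integrals (\ref{defw}), including the absorptive terms under the two
narrow peaks, and for the evaluation of the known two-loop amplitude on the
semicircle.

\end{document}
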